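\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OT}{\widetilde{\mathcal{O}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ord}{{\rm ord}_{\ell}}

\begin{document}
\title{On non-abelian $\ell$-towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
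We determine which sequences of Galois modules occur as the $\ell$-parts of the ideal class groups in pro-$\ell$ towers over $\mathbb{F}_{\ell}(t)$ that are totally ramified at $0$ and $\infty$ and unramified elsewhere. The Jacobians of every pro-$\ell$ tower of bouquets occur in this way. As an application, we disprove Wan's conjecture on class numbers in $\ell$-adic Lie towers of function fields. For every non-abelian Lie algebra, with one possible exception, the $\ell$-adic valuation of the class numbers can grow faster than any prescribed function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Iwasawa \cite{Iwasawa} proved that the $\ell$-adic valuation of the class number in a $\Zl$-extension of number fields is eventually of the form $\mu\ell^{n}+\lambda n+\nu$. Valli\`eres \cite{Vallieres} found the same law for the number of spanning trees in a family of abelian $\ell$-towers of bouquets. It was then extended to all $\Zl$-towers of multigraphs in \cite{Gonet,MV}, and a polynomial formula for $\Zl^{d}$-towers was obtained in \cite{DV,KM1,Kataoka2}. For function fields of characteristic $\ell$, one has the following result. Its case $d=1$ goes back to \cite{MW,GK}.

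\begin{theorem}[Wan {\cite[Theorem 1.3]{Wan}}]\label{wan}
Let $K$ be a global function field of characteristic $\ell$, and consider a $\Zl^{d}$-extension of $K$ ramified at finitely many places. Let $K_{n}$ be the fixed field of $\ell^{n}\Zl^{d}$, and let $h_{n}=|{\rm Pic}^{\circ}(K_{n})|$. There is a polynomial $E\in\mathbb{Q}[x,y]$ of total degree at most $d$ such that $\ord(h_{n})=E(\ell^{n},n)$ for all large $n$.
\end{theorem}

Now let $G$ be any closed subgroup of ${\rm GL}_{N}(\Zl)$, and let $G_{n}$ be the kernel of reduction modulo $\ell^{n}$ on $G$. By a \emph{$G$-tower} over $K$, we mean a Galois extension of $K$ with group $G$, ramified at finitely many places, together with the fixed fields
$$K=K_{0}\subseteq K_{1}\subseteq\ldots\subseteq K_{n}\subseteq\ldots$$
of the groups $G_{n}$.

\begin{conjecture}[Wan {\cite[Conjecture 5.1(2)]{Wan}}]\label{conj}
For every $G$-tower, there is a polynomial $E\in\mathbb{Q}[x,y]$ of total degree at most $\dim G$ such that $\ord(h_{n})=E(\ell^{n},n)$ for all large $n$.
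\end{conjecture}

Evidence for the conjecture was given by Cais \cite{Cais}. For number fields, Perbet \cite{Perbet} proved an asymptotic formula for the class groups modulo $\ell^{n}$ in non-abelian towers. For multigraphs, a non-commutative main conjecture is proved in \cite{KM2}.

We ask how much of Iwasawa's growth law survives when the Galois group is not abelian. Over function fields, it turns out that not even an upper bound survives. Below, $\mathfrak{sl}_{1}(D)$ is the three-dimensional Lie algebra of trace zero elements in the quaternion division algebra over $\Ql$.

\begin{theorem}\label{main}
Let $G$ be a closed pro-$\ell$ subgroup of ${\rm GL}_{N}(\Zl)$ whose Lie algebra is neither abelian nor isomorphic to $\mathfrak{sl}_{1}(D)$. Let $K$ be a global function field of characteristic $\ell$, and let $B:\mathbb{N}\to\mathbb{N}$ be any function. Then there is a $G$-tower over $K$, without constant field extension, such that
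$$\ord(h_{n})\ge B(n)$$
for all large $n$. If $K=\Fl(t)$, the tower can be chosen unramified outside $0$ and $\infty$.
\end{theorem}

Conjecture \ref{conj} is unaffected by replacing $K$ with a layer of the tower, so it is a statement about pro-$\ell$ groups. When the Lie algebra is abelian, it follows from Theorem \ref{wan}. Thus the conjecture is decided for every Lie algebra except $\mathfrak{sl}_{1}(D)$, which we leave open. We also make no claim about towers coming from algebraic geometry, which are the subject of the other conjectures in \cite[\S 5]{Wan}.

The arithmetic input is the solution of an inverse problem (Theorem \ref{realization}). Let $G$ be a pro-$\ell$ group with finite quotients $G/G_{n}$. Let $f$ be an element of the augmentation ideal of $\Zl[[G]]$, and at each level divide the augmentation ideal by the left ideal generated by $f$. We show that if these quotients are finite, then they are the $\ell$-parts of the ideal class groups in a tower over $\Fl(t)$ ramified only at $0$ and $\infty$. Taking for $f$ the Laplacian of a bouquet, we find that the $\ell$-parts of the Jacobians studied in \cite{Vallieres} are class groups of function fields.

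The closest earlier realization results that we know concern abelian towers. They are due to Ozaki \cite{Ozaki} for number fields, with related work of Itoh \cite{Itoh} for function fields, and to Kataoka \cite{Kataoka1,Kataoka2} for multigraphs. Here the base field and the ramified places are fixed, and the group is arbitrary.

We proceed in the following order. Notation and standard facts are collected in \S\ref{pre}. In \S\ref{class}, all the relevant class groups are expressed in terms of one element of a completed group ring. In \S\ref{vary}, we show that the image of this element is equidistributed as the extension varies, and we deduce the realization theorem. In \S\ref{nonab}, we construct elements of non-commutative Iwasawa algebras that play the role of Liouville numbers, and we prove Theorem \ref{main}. The examples in \S\ref{examples} include Heisenberg towers for which $\ord(h_{n})$ is computed exactly.

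\section{Preliminaries}\label{pre}
Throughout, $\ell$ is an arbitrary prime. Homomorphisms and cocycles of profinite groups are continuous. We refer to \cite{NSW} for Galois cohomology and to \cite{DDMS} for $\ell$-adic Lie groups.

\subsection{Function fields}
Let $k=\Fl(t)$ and $\OO=\Fl[t,t^{-1}]$. Let $\tilde{k}$ be the maximal pro-$\ell$ extension of $k$ unramified outside $0$ and $\infty$, let $\OT$ be the integral closure of $\OO$ in $\tilde{k}$, and put
$$\Pi={\rm Gal}(\tilde{k}/k),\qquad V={\rm Hom}(\Pi,\Fl).$$
For $v\in\{0,\infty\}$, let $k_{v}$ be the completion of $k$, let $\tilde{k}_{v}$ be its maximal pro-$\ell$ extension, and put $\Pi_{v}={\rm Gal}(\tilde{k}_{v}/k_{v})$. We fix embeddings $i_{v}:\tilde{k}\to\tilde{k}_{v}$ over $k$. They induce maps $\Pi_{v}\to\Pi$.

Let $\phi$ be the map $x\mapsto x^{\ell}$. Since $\OT$ is a union of finite \'etale Galois $\OO$-algebras, we have $H^{i}(\Pi,\OT)=0$ for $i\ge1$. The map $\phi-1$ is surjective on $\OT$ with kernel $\Fl$. Therefore
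\begin{equation}\label{AS}
V\simeq\OO/(\phi-1)\OO\quad\text{and}\quad H^{2}(\Pi,\Fl)=0.
\end{equation}
The character attached to $b\in\OO$ is $\chi_{b}(g)=g\beta-\beta$, where $\beta^{\ell}-\beta=b$. Similarly, $H^{1}(\Pi_{v},\Fl)\simeq k_{v}/(\phi-1)k_{v}$. Taking for $b$ the powers $t^{j}$ with $\ell\nmid j$, one sees that the restriction of $V$ to either inertia group has infinite image.

We embed $\OO$ diagonally in $\A=k_{0}\times k_{\infty}$. Removing polar parts and the constant term at $0$ gives an isomorphism of compact groups
$$\A/\OO\simeq t\Fl[[t]]\times\Fl\times t^{-1}\Fl[[t^{-1}]],$$
compatible with $\phi$. We will use two consequences.
\begin{enumerate}
\item[(F1)] The kernel and cokernel of $\phi-1$ on $\A/\OO$ have dimension one. By the snake lemma, the map $V\to H^{1}(\Pi_{0},\Fl)\oplus H^{1}(\Pi_{\infty},\Fl)$ is injective with one-dimensional cokernel.
\item[(F2)] Let ${\rm res}(\alpha_{0},\alpha_{\infty})$ be the constant coefficient of $\alpha_{0}$ minus that of $\alpha_{\infty}$. The pairing $(b,\alpha)\mapsto{\rm res}(b\alpha)$ identifies $\OO$ with the space of continuous linear forms $\A/\OO\to\Fl$.
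\end{enumerate}

\begin{definition}
A \emph{two-point extension} is a finite Galois extension $E/k$ inside $\tilde{k}$ that is totally ramified at $0$ and $\infty$. A homomorphism $\rho:\Pi\to Q$ to a finite $\ell$-group is \emph{totally ramified} if both inertia groups map onto $Q$. Its kernel then cuts out a two-point extension with group $Q$.
\end{definition}

For a two-point extension $E$, we let $A(E)$ be the $\ell$-part of the ideal class group of the integral closure of $\OO$ in $E$, and we put $h(E)=|{\rm Pic}^{\circ}(E)|$. The places $P_{0},P_{\infty}$ of $E$ above $0,\infty$ have degree one, so this ideal class group is ${\rm Pic}^{\circ}(E)/\langle P_{0}-P_{\infty}\rangle$. The divisor of $t$ is $[E:k](P_{0}-P_{\infty})$, and $t$ is not an $\ell$-th power in the separable extension $E$. Hence $P_{0}-P_{\infty}$ has order exactly $[E:k]$, and
\begin{equation}\label{hA}
\ord(h(E))=\ord([E:k])+\ord(|A(E)|).
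\end{equation}

\subsection{Group rings and graph theory}
For a finite $\ell$-group $Q$, we let $R_{Q}=\Zl[Q]$, a local ring, and we let $I_{Q}$ be its augmentation ideal. Representations are taken over $\overline{\mathbb{Q}}_{\ell}$.

\begin{definition}
An element $f\in I_{Q}$ is \emph{admissible} if $I_{Q}/R_{Q}f$ is finite. Equivalently, $\det\sigma(f)\ne0$ for every non-trivial irreducible representation $\sigma$ of $Q$. If $G$ is a pro-$\ell$ group, an element of $\Zl[[G]]$ is admissible if its image is admissible for every finite quotient of $G$.
\end{definition}

\begin{lemma}\label{order}
If $f\in I_{Q}$ is admissible, then
$$\ord(|Q|)+\ord(|I_{Q}/R_{Q}f|)=\sum_{\sigma\ne1}\dim(\sigma)\cdot\ord(\det\sigma(f)),$$
where $\sigma$ runs over the non-trivial irreducible representations of $Q$.
\end{lemma}
\begin{proof}
The right side is the length of $I_{Q}/I_{Q}f$. The kernel of $r\mapsto rf$ on $R_{Q}$ is spanned by $N_{Q}=\sum_{q\in Q}q$. Hence $R_{Q}f/I_{Q}f\simeq R_{Q}/(I_{Q}+\Zl N_{Q})\simeq\Z/|Q|\Z$.
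\end{proof}

Let $S$ be a finite set, and let $i:S\to Q$ have image generating $Q$. As in \cite{Vallieres}, the Cayley-Serre multigraph $X=X(Q,S,i)$ has vertex set $Q$ and an edge joining $q$ to $q\cdot i(s)$ for each pair $(q,s)$. These are the connected Galois covers of bouquets with group $Q$. The Laplacian of $X$ is right multiplication by
\begin{equation}\label{laplacian}
\Delta=\sum_{s\in S}\left(2-i(s)-i(s)^{-1}\right),
\end{equation}
so ${\rm Pic}^{\circ}(X)\otimes\Zl\simeq I_{Q}/R_{Q}\Delta$. The order of ${\rm Pic}^{\circ}(X)$ is the number of spanning trees of $X$. In particular, $\Delta$ is admissible.

\section{The class group of a two-point extension}\label{class}
Put $\Lambda=\Zl[[\Pi]]$. We construct an element of $\Lambda$ that takes the place of the Laplacian. It is a Fox derivative of the relation between the two local Galois groups.

\begin{proposition}\label{fox}
There is an element $\theta_{0}\in\Lambda$ of augmentation zero with the following property. Let $M$ be a discrete $\ell$-primary torsion $\Pi$-module, and let $m\in M$. Then $\theta_{0}m=0$ if and only if there is a cocycle $\eta:\Pi\to M$ such that
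\begin{equation}\label{local}
\eta(g)=0\ \text{ for } g\in\Pi_{0},\qquad \eta(g)=m-gm\ \text{ for } g\in\Pi_{\infty}.
\end{equation}
Such a cocycle is unique.
\end{proposition}
\begin{proof}
Let $P$ be the free pro-$\ell$ product of $\Pi_{0}$ and $\Pi_{\infty}$. By (F1), the map $H^{1}(\Pi,\Fl)\to H^{1}(P,\Fl)$ is injective. Thus $P\to\Pi$ is surjective, which gives the uniqueness. Let $P'$ be its kernel. By (F1), (\ref{AS}) and the five-term exact sequence, $H^{1}(P',\Fl)^{P}$ has dimension one. Hence $P'$ is generated as a closed normal subgroup by one element $w$.

Apply the universal property of $P$ to the pro-$\ell$ group $\Lambda\rtimes\Pi$. This gives a cocycle $\delta:P\to\Lambda$ with $\delta(g)=0$ on $\Pi_{0}$ and $\delta(g)=1-g$ on $\Pi_{\infty}$. Its values have augmentation zero. Put $\theta_{0}=\delta(w)$.

The only cocycle on $P$ satisfying (\ref{local}) is $g\mapsto\delta(g)m$. Its restriction to $P'$ is a $P$-equivariant homomorphism. Therefore it descends to $\Pi$ if and only if it vanishes at $w$.
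\end{proof}

\begin{theorem}\label{classgroup}
Let $\theta=u\theta_{0}u'$ with $u,u'\in\Lambda^{\times}$. Let $\rho:\Pi\to Q$ be totally ramified, and let $E$ be the corresponding two-point extension. Then
$$A(E)\simeq I_{Q}/R_{Q}\rho(\theta)$$
as $R_{Q}$-modules. In particular, $\rho(\theta)$ is admissible.
\end{theorem}
\begin{proof}
Right multiplication by $\rho(u')$ reduces us to the case $\theta=\theta_{0}$. Write $(\cdot)^{\vee}$ for the Pontryagin dual. Let $M=R_{Q}^{\vee}$, with $(gm)(r)=m(r\rho(g))$. Let $H^{1}_{\rm loc}\subseteq H^{1}(\Pi,M)$ be the group of classes that are trivial on $\Pi_{0}$ and on $\Pi_{\infty}$.

Both local groups map onto $Q$. Shapiro's lemma therefore identifies $H^{1}_{\rm loc}$ with the group of characters of ${\rm Gal}(\tilde{k}/E)$ that vanish on the decomposition groups at $P_{0}$ and $P_{\infty}$. By class field theory \cite{Rosen}, this group is $A(E)^{\vee}$.

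The kernel of $\theta_{0}$ on $M$ is $(R_{Q}/R_{Q}\rho(\theta_{0}))^{\vee}$. Proposition \ref{fox} gives a map $m\mapsto[\eta]$ from this kernel to $H^{1}_{\rm loc}$. It is surjective, because a locally trivial cocycle can be changed by a coboundary so that it vanishes on $\Pi_{0}$, and it then satisfies (\ref{local}) for some $m$.

Suppose that $\eta$ is the coboundary of $m'$. Then $m'$ is fixed by $\Pi_{0}$, hence by $\Pi$, so $\eta=0$. It follows that the kernel of our map is $M^{\Pi_{\infty}}=(R_{Q}/I_{Q})^{\vee}$. Thus $H^{1}_{\rm loc}\simeq(I_{Q}/R_{Q}\rho(\theta_{0}))^{\vee}$.

These maps commute with the action of $Q$ induced by left multiplication on $R_{Q}$. Under Shapiro's lemma, that action is dual to the Galois action on $A(E)$.
\end{proof}

\section{Towers with prescribed class groups}\label{vary}
We now study how $\rho(\theta)$ depends on $\rho$. Put $\Omega=\Fl[[\Pi]]$. We use the same letter for an element of $\Lambda$ and its image in $\Omega$. For $\chi\in V$, let $\partial_{\chi}$ be the continuous derivation of $\Omega$ given by
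$$\partial_{\chi}(g)=\chi(g)g\qquad(g\in\Pi).$$
A locally constant function $a:\Pi\to\Fl$ is the same thing as a continuous linear form $y\mapsto\langle a,y\rangle$ on $\Omega$. We have $\langle a,\partial_{\chi}y\rangle=\langle a\chi,y\rangle$, where $a\chi$ is the pointwise product.

\subsection{The first variation}
We use the standard correspondence between $\Fl$-representations and Frobenius modules; see \cite[\S4.1]{Katz}. For a finite $\Omega$-module $M$, put
$$\mathcal{D}(M)=(M\otimes_{\Fl}\OT)^{\Pi},\qquad C(M)=\mathcal{D}(M)\otimes_{\OO}(\A/\OO).$$
By Galois descent, $\mathcal{D}(M)$ is a free $\OO$-module of rank $\dim M$, and $\mathcal{D}(M)\otimes_{\OO}\OT=M\otimes\OT$. It follows that $\mathcal{D}$ and $C$ are exact functors, that $H^{1}(\Pi,M\otimes\OT)=0$, and that
$$\mathcal{D}(M)\otimes_{\OO}k_{v}=(M\otimes\tilde{k}_{v})^{\Pi_{v}}.$$
The map $1\otimes\phi$ induces a continuous endomorphism $\phi$ of the compact group $C(M)$.

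\begin{lemma}\label{compare}
The kernel and cokernel of $\phi-1$ on $C(M)$ have the same finite dimension. There is an isomorphism
$$\ker(\phi-1\mid C(M))\simeq\ker(\theta_{0}\mid M),$$
functorial in $M$.
\end{lemma}
\begin{proof}
The module $M$ is a successive extension of trivial modules, so the first claim follows from (F1) and the snake lemma.

Let $c\in C(M)$ be fixed by $\phi$, and lift it to $(c_{0},c_{\infty})\in\mathcal{D}(M)\otimes_{\OO}\A$. There is $y\in\mathcal{D}(M)$ with $(\phi-1)c_{v}=y$ for both $v$. The solutions of $(\phi-1)x=y$ in $M\otimes\OT$ form a coset of $M$, and their images are all the solutions in $M\otimes\tilde{k}_{v}$. Hence there are unique solutions $x_{0},x_{\infty}\in M\otimes\OT$ with $c_{v}=i_{v}(x_{v})$. We send $c$ to
\begin{equation}\label{defm}
m=x_{\infty}-x_{0}\in M.
\end{equation}
This is independent of the lift, linear in $c$, and functorial. Since $x_{v}$ is fixed by $\Pi_{v}$, the $M$-valued cocycle $\eta(g)=gx_{0}-x_{0}$ satisfies (\ref{local}). Thus $\theta_{0}m=0$.

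If $m=0$, then $\eta=0$ by uniqueness. Hence $x_{0}=x_{\infty}\in\mathcal{D}(M)$ and $c=0$.

Conversely, let $\theta_{0}m=0$, and let $\eta$ satisfy (\ref{local}). Write $\eta(g)=gx-x$ with $x\in M\otimes\OT$. Then $(\phi-1)x\in\mathcal{D}(M)$, and the class of $(i_{0}(x),i_{\infty}(x+m))$ is a preimage of $m$.
\end{proof}

The next proposition is the main arithmetic step. The first half of its proof is a function field version of Kronecker's theorem on dense subgroups of a torus.

\begin{proposition}\label{variation}
Let $M$ be a finite $\Omega$-module generated by an element $m$ with $\theta_{0}m=0$. Then the map
$$V\longrightarrow M/\theta_{0}M,\qquad\chi\mapsto(\partial_{\chi}\theta_{0})m,$$
is surjective.
\end{proposition}
\begin{proof}
Let $c\in C(M)$ correspond to $m$, and keep the notation of the last proof. We first show that $\OO c$ is dense in $C(M)$. By (F2), a continuous linear form on $C(M)$ has the shape ${\rm res}\circ\omega$, with $\omega\in{\rm Hom}_{\OO}(\mathcal{D}(M),\OO)$. Suppose that it vanishes on $\OO c$. By (F2) again, $\omega(c)=0$ in $\A/\OO$. That is, $\omega(c_{0})$ and $\omega(c_{\infty})$ are the same element of $\OO$.

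Extend $\omega$ to an $\OT$-linear map $M\otimes\OT\to\OT$. This extension is $\Pi$-equivariant. The maps $i_{v}$ are injective, so $\omega(x_{0})=\omega(x_{\infty})$, and (\ref{defm}) gives $\omega(m)=0$. Hence $\omega(gm)=0$ for all $g\in\Pi$. As $m$ generates $M$, we get $\omega=0$. This proves the density.

The subgroup $(\phi-1)C(M)$ is compact and has finite index, so it is open. Therefore the map
\begin{equation}\label{onto}
\OO\longrightarrow C(M)/(\phi-1)C(M),\qquad b\mapsto bc,
\end{equation}
is surjective.

Now let $b\in\OO$, let $\beta^{\ell}-\beta=b$, and put $\chi=\chi_{b}$. Let $M_{\chi}=M\oplus M\varepsilon$, where $\varepsilon^{2}=0$, with $g\in\Pi$ acting as $(1+\chi(g)\varepsilon)g$. In $M_{\chi}$, we have
$$\theta_{0}(m+m'\varepsilon)=\big((\partial_{\chi}\theta_{0})m+\theta_{0}m'\big)\varepsilon.$$
So $m$ lifts to $\ker(\theta_{0}\mid M_{\chi})$ if and only if $(\partial_{\chi}\theta_{0})m\in\theta_{0}M$.

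On the other hand, $\mathcal{D}(M_{\chi})=(1-\beta\varepsilon)(\mathcal{D}(M)\oplus\mathcal{D}(M)\varepsilon)$. This identifies $C(M_{\chi})$ with $C(M)\oplus C(M)\varepsilon$, and its Frobenius with $(1-b\varepsilon)\phi$. So $c$ lifts to a Frobenius-fixed element of $C(M_{\chi})$ if and only if $bc\in(\phi-1)C(M)$.

By the functoriality in Lemma \ref{compare}, the two lifting conditions are equivalent. Hence the linear map $\OO\to M/\theta_{0}M$ given by $b\mapsto(\partial_{\chi_{b}}\theta_{0})m$ has the same kernel as (\ref{onto}). By the same lemma, the two targets have the same finite dimension. Since (\ref{onto}) is surjective, so is this map.
\end{proof}

\subsection{A generic choice of $\theta$}
We use the freedom to multiply $\theta_{0}$ by units to strengthen Proposition \ref{variation}.

\begin{proposition}\label{generic}
There are $u,u'\in\Lambda^{\times}$ such that $\theta=u\theta_{0}u'$ has the following property. For every non-zero locally constant function $a:\Pi\to\Fl$, there is $\chi\in V$ with $\langle a\chi,\theta\rangle\ne0$.
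\end{proposition}
\begin{proof}
For $a\ne0$, consider the closed subset
$$Z_{a}=\{(u,u')\mid\langle a,\partial_{\chi}(u\theta_{0}u')\rangle=0\text{ for all }\chi\in V\}$$
of the compact space $\Lambda^{\times}\times\Lambda^{\times}$. There are countably many functions $a$, since $k$ has countably many finite extensions. By Baire's theorem, it suffices to show that $Z_{a}$ has empty interior.

Suppose that $(u,u')$ is an interior point, and put $\theta=u\theta_{0}u'$. For an open normal subgroup $U$ of $\Pi$, let $J_{U}$ be the kernel of $\Lambda\to R_{\Pi/U}$. Choose $U$ so small that $a$ factors through $\Pi/U$, and that $((1+y)u,u')$ and $(u,u'(1+y))$ lie in $Z_{a}$ for all $y\in J_{U}$. Then $a$ annihilates $\partial_{\chi}(y\theta)$ and $\partial_{\chi}(\theta y)$ for all such $y$ and all $\chi$.

Since $V$ is infinite, there are $\chi\in V$ and $g\in U$ with $\chi(g)=1$. Take $y=(g-1)s$ with $s\in\Lambda$. Modulo $J_{U}$, we have $\partial_{\chi}(y\theta)\equiv s\theta$ and $\partial_{\chi}(\theta y)\equiv\theta s$. Hence $a$ annihilates $\Omega\theta+\theta\Omega$.

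Consider the non-zero continuous linear form $a'(y)=\langle a,uyu'\rangle$. It annihilates $\Omega\theta_{0}+\theta_{0}\Omega$ and factors through $\Fl[\Pi/U]$. For every $\chi\in V$, the identity
$$\partial_{\chi}\theta=u(\partial_{\chi}\theta_{0})u'+(\partial_{\chi}u)u^{-1}\theta+\theta u'^{-1}(\partial_{\chi}u')$$
shows that $a'(\partial_{\chi}\theta_{0})=0$. This contradicts Proposition \ref{variation} for $M=\Fl[\Pi/U]/\Fl[\Pi/U]\theta_{0}$ and $m=1$.
\end{proof}

From now on, we fix an element $\theta$ as in Proposition \ref{generic}.

\subsection{Equidistribution}
Let $Q'$ be a finite $\ell$-group, let $z\in Q'$ be central of order $\ell$, and put $Q=Q'/\langle z\rangle$. Let $\rho:\Pi\to Q$ be totally ramified. By (\ref{AS}), it has a lift $\rho':\Pi\to Q'$. All its lifts are then given by
$$\rho_{\chi}(g)=\rho'(g)z^{\chi(g)}\qquad(\chi\in V).$$
Put $\varpi=z-1$. The elements $\rho_{\chi}(\theta)$ lie in the coset $\rho'(\theta)+\varpi R_{Q'}$, which is the set of all lifts of $\rho(\theta)$ to $R_{Q'}$. Let $W_{1}\subseteq W_{2}\subseteq\ldots$ be finite subgroups of $V$ with union $V$.

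\begin{theorem}\label{equi}
As $i\to\infty$, the elements $\rho_{\chi}(\theta)$ with $\chi\in W_{i}$ become equidistributed in $\rho'(\theta)+\varpi R_{Q'}$ for the Haar measure. The proportion of $\chi\in W_{i}$ for which $\rho_{\chi}$ is totally ramified tends to one.
\end{theorem}
\begin{proof}
We use Weyl's criterion and Weyl differencing. Let $\Psi$ be a continuous complex character of the additive group $R_{Q'}$ that is non-trivial on $\varpi R_{Q'}$, and put $F(\chi)=\Psi(\rho_{\chi}(\theta))$. We must show that the average of $F$ over $W_{i}$ tends to zero.

The element $\varpi$ is topologically nilpotent, so there is a largest $r\ge1$ such that $\Psi$ is non-trivial on $\varpi^{r}R_{Q'}$. From $(1+\varpi)^{\ell}=1$, we get $\ell\varpi\in\varpi^{2}R_{Q'}$. Hence
$$\Psi(\varpi^{r}y)=\zeta_{\ell}^{\lambda(y)},$$
where $\zeta_{\ell}$ is a primitive complex $\ell$-th root of unity and $\lambda$ is a non-zero linear form on $R_{Q'}/(\ell,\varpi)=\Fl[Q]$. The function $a=\lambda\circ\rho$ on $\Pi$ is non-zero, because $\rho$ is surjective.

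For $\eta\in V$, put $(\nabla_{\eta}F)(\chi)=F(\chi+\eta)\overline{F(\chi)}$. View $\theta$ as a measure on $\Pi$. Since $z^{\eta(g)}-1\equiv\eta(g)\varpi$ modulo $\varpi^{2}$, we have
\begin{equation}\label{diff}
(\nabla_{\eta_{1}}\cdots\nabla_{\eta_{r}}F)(\chi)
=\Psi\Big(\int_{\Pi}\rho_{\chi}(g)\prod_{j=1}^{r}(z^{\eta_{j}(g)}-1)\,d\theta(g)\Big)
=\zeta_{\ell}^{\langle a\eta_{1}\cdots\eta_{r},\theta\rangle}.
\end{equation}
It follows that $\nabla_{\eta_{1}}\cdots\nabla_{\eta_{r-1}}F$ is a constant multiple of the character
$$\chi\mapsto\zeta_{\ell}^{\langle a\eta_{1}\cdots\eta_{r-1}\chi,\theta\rangle}$$
of $V$. By Proposition \ref{generic}, this character is non-trivial whenever the function $a\eta_{1}\cdots\eta_{r-1}$ is non-zero. Its average over $W_{i}$ is then zero for large $i$. This settles the case $r=1$.

In general, write $\mathbb{E}$ for an average and fix $i_{0}$. For $i\ge i_{0}$, we apply the Cauchy-Schwarz inequality $r-1$ times over the cosets of $W_{i_{0}}$ and obtain
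$$\big|\mathbb{E}_{\chi\in W_{i}}F(\chi)\big|^{2^{r-1}}\le\mathbb{E}_{\eta_{1},\ldots,\eta_{r-1}\in W_{i_{0}}}\big|\mathbb{E}_{\chi\in W_{i}}(\nabla_{\eta_{1}}\cdots\nabla_{\eta_{r-1}}F)(\chi)\big|.$$
For large $i$, the right side is at most the proportion of tuples in $W_{i_{0}}^{r-1}$ with $a\eta_{1}\cdots\eta_{r-1}=0$.

If the restrictions of $\eta_{1},\ldots,\eta_{r-1}$ to $\ker\rho$ are linearly independent, then $(\eta_{1},\ldots,\eta_{r-1})$ takes the value $(1,\ldots,1)$ on every coset of $\ker\rho$. In that case $a\eta_{1}\cdots\eta_{r-1}\ne0$. Restriction to $\ker\rho$ has finite kernel on the infinite group $V$, so the above proportion tends to zero as $i_{0}\to\infty$. This proves the first claim.

For the second claim, let $\mathcal{I}\subseteq\Pi$ be one of the two inertia groups. If $\rho_{\chi}(\mathcal{I})\ne Q'$, then $\rho_{\chi}(\mathcal{I})$ maps isomorphically onto $Q$. So $\rho_{\chi}=s\circ\rho$ on $\mathcal{I}$, for one of the finitely many splittings $s:Q\to Q'$. Each $s$ determines the restriction of $\chi$ to $\mathcal{I}$. The exceptional $\chi$ thus lie in finitely many cosets of subgroups of infinite index in $V$, and their proportion in $W_{i}$ tends to zero.
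\end{proof}

\subsection{The realization theorem}
Let $G$ be a pro-$\ell$ group, and let $G=G_{0}\supseteq G_{1}\supseteq\ldots$ be open normal subgroups with trivial intersection. Write $R_{n}$ and $I_{n}$ for $R_{G/G_{n}}$ and $I_{G/G_{n}}$. A \emph{two-point $G$-tower} is a Galois extension of $k$ with group $G$ in which the fixed field $K_{n}$ of each $G_{n}$ is a two-point extension.

\begin{theorem}\label{realization}
For every admissible $f\in\Zl[[G]]$, there is a two-point $G$-tower such that
\begin{equation}\label{iso}
A(K_{n})\simeq I_{n}/R_{n}f
\end{equation}
as $R_{n}$-modules, for all $n\ge0$. Conversely, every two-point $G$-tower satisfies (\ref{iso}) for some admissible $f$. When (\ref{iso}) holds, we have
\begin{equation}\label{formula}
\ord(h_{n})=\sum_{\sigma\ne1}\dim(\sigma)\cdot\ord(\det\sigma(f)),
\end{equation}
where $\sigma$ runs over the non-trivial irreducible representations of $G/G_{n}$.
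\end{theorem}
\begin{proof}
The converse is Theorem \ref{classgroup}, with $f$ the image of $\theta$. Formula (\ref{formula}) follows from (\ref{hA}) and Lemma \ref{order}.

Let $f$ be admissible. After refining the chain and removing repetitions, we may assume that each $G_{n}/G_{n+1}$ is central of order $\ell$ in $G/G_{n+1}$. Let $f_{n}$ be the image of $f$ in $R_{n}$. We construct compatible totally ramified homomorphisms $\rho_{n}:\Pi\to G/G_{n}$ such that
$$\rho_{n}(\theta)=u_{n}f_{n}\quad\text{with }u_{n}\in R_{n}^{\times}.$$
For $n=0$, both sides are zero.

Suppose that $\rho_{n}$ and $u_{n}$ are given. Let $J$ be the kernel of $R_{n+1}\to R_{n}$, and let $u\in R_{n+1}$ lift $u_{n}$. Every element of $u+J$ is a unit, since $R_{n+1}$ is local. We have $J\subseteq I_{n+1}$ and $f_{n+1}$ is admissible, so right multiplication by $f_{n+1}$ is injective on $J$. Hence $Jf_{n+1}$ is open in $J$, and
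$$(u+J)f_{n+1}$$
is a non-empty open subset of the set of lifts of $\rho_{n}(\theta)$. By Theorem \ref{equi}, it contains $\rho_{n+1}(\theta)$ for some totally ramified lift $\rho_{n+1}$ of $\rho_{n}$.

The $\rho_{n}$ define a two-point $G$-tower with $R_{n}\rho_{n}(\theta)=R_{n}f_{n}$. Theorem \ref{classgroup} now gives (\ref{iso}).
\end{proof}

\begin{corollary}\label{graphs}
Let $i:S\to G$ be a function on a finite set whose image generates $G$ topologically. Let $X_{n}$ be the associated Cayley-Serre multigraph of $G/G_{n}$, and let $\kappa_{n}$ be its number of spanning trees. There is a two-point $G$-tower such that, for all $n\ge0$,
$$A(K_{n})\simeq{\rm Pic}^{\circ}(X_{n})\otimes\Zl\quad\text{and}\quad\ord(h_{n})=\ord(\kappa_{n})+\ord([G:G_{n}]).$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{realization} to the element $\Delta\in\Zl[[G]]$ defined by (\ref{laplacian}), and use (\ref{hA}).
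\end{proof}

\section{Non-abelian $\ell$-adic Lie towers}\label{nonab}
By Theorem \ref{realization}, it remains to find elements of $\Zl[[G]]$ that are invertible in every finite-level representation, but extremely close to singular in some of them.

\subsection{A lemma about Lie algebras}
For an element $Y$ of a Lie algebra, let $\fa(Y)$ be the ideal it generates.

\begin{lemma}\label{lie}
Let $\fg$ be a finite-dimensional Lie algebra over $\Ql$ that is neither abelian nor isomorphic to $\mathfrak{sl}_{1}(D)$. There are a non-zero $Y\in\fg$, a non-zero linear form $\xi$ on $\fa(Y)$, and $c\in\Ql$ such that
$$\xi(Y)=0\quad\text{and}\quad\xi([Y,Z])=c\,\xi(Z)\ \text{ for all }Z\in\fa(Y).$$
\end{lemma}
\begin{proof}
It suffices to find $Y\ne0$ such that ${\rm ad}(Y)$ has an eigenvector in $\fa(Y)/\Ql Y$, since its transpose then has one too. Choose a non-central element $X$, and a minimal non-zero ideal $\fn$ of $\fg$ contained in $\fa(X)$. In characteristic zero, such an ideal is either abelian, or simple and a direct factor of $\fg$.

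If $\fn$ is abelian of dimension at least two, take any non-zero $Y\in\fn$.

If $\dim\fn=1$, any $Y\notin\fn$ with $\fn\subseteq\fa(Y)$ will do. When $X\notin\fn$, take $Y=X$. When $X\in\fn$, take any $Y$ with $[Y,X]\ne0$.

Suppose that $\fg=\fn\times\mathfrak{c}$ with $\fn$ simple and $\mathfrak{c}\ne0$. Take $Y=Y_{1}+Y_{2}$ with $Y_{1}\in\fn$ and $Y_{2}\in\mathfrak{c}$ both non-zero. Then $\fn\subseteq\fa(Y)$, and $Y_{1}$ gives an eigenvector.

Finally, suppose that $\fg$ is simple. If a Cartan subalgebra has dimension at least two, take any non-zero $Y$ in it. Otherwise $\fg$ is a form of $\mathfrak{sl}_{2}$. By hypothesis it is the split form, and we take $Y={\rm diag}(1,-1)$.
\end{proof}

\subsection{Nearly singular elements}
Let $G\subseteq{\rm GL}_{N}(\Zl)$ be as in Theorem \ref{main}, with its congruence subgroups $G_{n}$. Let $\fg\subseteq M_{N}(\Ql)$ be its Lie algebra, and put $L=\fg\cap M_{N}(\Zl)$. Fix $n_{0}\ge2$ such that $G_{n}=\exp(\ell^{n}L)$ for all $n\ge n_{0}$, and put $H=G_{n_{0}}$. For $x\in H$, we have ${\rm Ad}(x)=\exp({\rm ad}(\log x))$. So ${\rm Ad}(x)$ preserves every ideal of $\fg$ and acts trivially on $L/\ell L$.

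Take $Y$, $\xi$, $c$ from Lemma \ref{lie}, and put $\fa=\fa(Y)$. Scale $Y$ so that $Y\in L\smallsetminus\ell L$; then $c\in\Zl$. Extend $\xi$ to $\fg$, and scale it so that $\xi(L)=\Zl$. We put
$$\gamma=\exp(\ell^{n_{0}}Y)\in H.$$
For $Z\in\fa$ and $s\in\Z$, we have $\xi(\gamma^{-s}Z\gamma^{s})=\exp(-s\ell^{n_{0}}c)\,\xi(Z)$, and therefore
\begin{equation}\label{unit}
\ord(\xi(\gamma^{-s}Z\gamma^{s}))=\ord(\xi(Z)).
\end{equation}
We call an element of $R_{Q}$ \emph{singular} if it is not invertible in $\Ql[Q]$.

\begin{proposition}\label{singular}
For every $n\ge n_{0}$, there is $m>n$ with the following property. Every $f\in R_{H/G_{n}}$ with $f\equiv\gamma-1\pmod{\ell^{2}}$ has a singular lift $f'\in R_{H/G_{m}}$ with $f'\equiv\gamma-1\pmod{\ell^{2}}$.
\end{proposition}

The congruence is the same before and after lifting, so the proposition can be applied indefinitely.

\begin{proof}
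\emph{Step 1: coset representatives.} Every coset $G_{n}x_{0}$ in $H$ contains an element $x$ with $\xi(x^{-1}Yx)\ne0$. Indeed, the conjugates of $Y$ under the open subgroup $G_{n}$ span an ideal, which contains $\fa$. If the claim failed, $\xi$ would vanish on $x_{0}^{-1}\fa x_{0}=\fa$.

Let $\Sigma$ be a set of such representatives for $H/G_{n}$. For $x\in\Sigma$, put $b_{x}=\ord(\xi(x^{-1}Yx))$. Choose integers $j>\max_{x}b_{x}$ and $r>\max(j,n)$. Put $m=r+j$, $Q=H/G_{m}$ and $R=R_{Q}$.

\emph{Step 2: a vector fixed by $\gamma$.} We have $\exp(\ell^{r}Z)\equiv1+\ell^{r}Z\pmod{\ell^{m}}$ for $Z\in L$. Hence $Z\mapsto\exp(\ell^{r}Z)$ identifies $L/\ell^{j}L$ with the abelian normal subgroup $C=G_{r}/G_{m}$ of $Q$. Let $\zeta$ be a primitive $\ell^{j}$-th root of unity, and define a character of $C$ by
$$\psi(\exp(\ell^{r}Z))=\zeta^{\xi(Z)}.$$
Let $T$ be the subgroup of $Q$ generated by $\gamma$. In $\Ql(\zeta)[Q]$, put
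$$e_{\psi}=\sum_{a\in C}\psi(a)^{-1}a,\qquad v=\sum_{\tau\in T}\tau e_{\psi}.$$
Then $\gamma v=v$. Since $Y\notin\ell L$, the group $T\cap C$ is generated by $\exp(\ell^{r}Y)$, and $\psi$ is trivial on it because $\xi(Y)=0$. So the coefficient of $1$ in $v$ is $|T\cap C|$, and $v\ne0$. For $g\in H$ and $Z\in L$, we have
\begin{equation}\label{eigen}
\exp(\ell^{r}Z)\cdot ge_{\psi}=\zeta^{\xi(g^{-1}Zg)}\,ge_{\psi}.
\end{equation}

\emph{Step 3: two divisibilities.} Let $\Phi(X)=1+X+\ldots+X^{\ell-1}$. Choose $Z_{0}\in L$ with $\xi(Z_{0})=1$, and put $z=\exp(\ell^{m-1}Z_{0})\in G_{n}$. By (\ref{eigen}), $z$ multiplies each $\tau e_{\psi}$ by a primitive $\ell$-th root of unity. So $\Phi(z)v=0$. The element $\iota=\ell-\Phi(z)$ maps to zero in $R_{H/G_{n}}$, and
\begin{equation}\label{div1}
\ell v=\iota v.
\end{equation}

For $x\in\Sigma$, put $\delta_{x}=\exp(\ell^{m-1-b_{x}}Y)$. This is a power of $\gamma$, and it lies in $G_{r}$. By (\ref{unit}) and (\ref{eigen}), it multiplies each $x\tau e_{\psi}$ by a primitive $\ell$-th root of unity. So $\Phi(\delta_{x})xv=0$. Since $\ell-\Phi(\delta_{x})$ is divisible by $\gamma-1$ in $\Z[\gamma]$, we get
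\begin{equation}\label{div2}
\ell xv\in(\gamma-1)Rv\qquad(x\in\Sigma).
\end{equation}

\emph{Step 4: the lift.} Lift $f$ to $\gamma-1+\ell^{2}h$, where $h\in R$ is a $\Zl$-linear combination of elements of $\Sigma$. By (\ref{div2}), there is $u\in R$ with $\ell hv=(\gamma-1)uv$. The element $1-\ell u$ is a unit of $R$, so $w=(1-\ell u)v$ is non-zero. Using $\gamma v=v$ and (\ref{div1}), we calculate
\begin{equation*}
\begin{aligned}
(\gamma-1+\ell^{2}h)w&=\ell^{2}hv-\ell(\gamma-1)uv-\ell^{3}huv\\
&=-\ell^{3}huv\\
&=-\ell^{2}hu\iota(1-\ell u)^{-1}w.
\end{aligned}
\end{equation*}
Therefore the element
$$f'=\gamma-1+\ell^{2}h+\ell^{2}hu\iota(1-\ell u)^{-1}$$
annihilates $w$, so it is singular. It lifts $f$, because $\iota$ maps to zero, and it is congruent to $\gamma-1$ modulo $\ell^{2}$.
\end{proof}

\begin{corollary}\label{liouville}
For every function $B:\mathbb{N}\to\mathbb{N}$, there is $f\in\Zl[[G]]$ of augmentation $\ell^{2}$ such that $R_{n}/R_{n}f$ is finite for all $n$, and
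$$\ord(|R_{n}/R_{n}f|)\ge B(n)+2$$
for all large $n$.
\end{corollary}
\begin{proof}
Define $n_{0}<n_{1}<\ldots$ by letting $n_{i+1}$ be the integer attached to $n_{i}$ by Proposition \ref{singular}. Put $S_{i}=R_{H/G_{n_{i}}}$. We construct compatible non-singular elements $f_{i}\in S_{i}$, all congruent to $\gamma-1$ modulo $\ell^{2}$. We start with $f_{0}=\ell^{2}\in S_{0}=\Zl$.

Given $f_{i}$, let $f'\in S_{i+1}$ be a singular lift as in the proposition. Put
$$y=\sum_{g\in G_{n_{i}}/G_{n_{i+1}}}(1-g),\qquad f_{i+1}=f'+\ell^{b}y,$$
with $b\ge2$ to be chosen. Then $f_{i+1}$ lifts $f_{i}$. The element $y$ acts as zero in the irreducible representations that factor through $H/G_{n_{i}}$, and as a non-zero scalar in the others. Hence $f_{i+1}$ is non-singular for all but finitely many $b$. Choose such a $b$ with $b\ge B(n)+2$ for all $n\le n_{i+2}$. The module $S_{i+1}/S_{i+1}f'$ has positive rank, so $S_{i+1}/S_{i+1}f_{i+1}$ surjects onto $\Z/\ell^{b}\Z$ as an abelian group.

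Let $f\in\Zl[[H]]\subseteq\Zl[[G]]$ be the limit of the $f_{i}$. As an abelian group, $R_{n_{i}}/R_{n_{i}}f$ is a sum of $[G:H]$ copies of $S_{i}/S_{i}f_{i}$. The transition maps between the groups $R_{n}/R_{n}f$ are surjective. So these groups are all finite, and the required bound holds for $n_{i+1}\le n\le n_{i+2}$ and every $i\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $K=k$. The group $G$ is topologically finitely generated, so (\ref{laplacian}) gives an admissible element $\Delta\in\Zl[[G]]$. Let $f$ be as in Corollary \ref{liouville}. Then $\Delta f$ is admissible, and Theorem \ref{realization} provides a two-point $G$-tower attached to it. The determinants $\det\sigma(\Delta)$ are integral, and $f$ has augmentation $\ell^{2}$. So (\ref{formula}) gives
$$\ord(h_{n})\ge\sum_{\sigma\ne1}\dim(\sigma)\cdot\ord(\det\sigma(f))=\ord(|R_{n}/R_{n}f|)-2\ge B(n)$$
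for all large $n$.

Now let $K$ be arbitrary, with constant field $\mathbb{F}_{q}$, and denote by $E_{n}$ the layers of the tower just constructed. Let $t\in K$ be a uniformizer at some place $P$. Then $K$ is a finite separable extension of $k=\Fl(t)$, and $P$ is unramified over the place $0$. Since $E_{n}/k$ is totally ramified at $0$, the extension $KE_{n}/K$ has group $G/G_{n}$ and is totally ramified at $P$. In particular, its constant field is $\mathbb{F}_{q}$. It ramifies only at zeros and poles of $t$. Thus the fields $K_{n}=KE_{n}$ form a $G$-tower.

Let $\mathcal{J}_{n}$ be the Jacobian of $E_{n}$. Over $\mathbb{F}_{q}$, it is an isogeny factor of the Jacobian of $K_{n}$. Hence $h(E_{n})=|\mathcal{J}_{n}(\Fl)|$ divides $|\mathcal{J}_{n}(\mathbb{F}_{q})|$, which divides $h(K_{n})$. This completes the proof. \qed

\subsection{Examples}\label{examples}
\begin{enumerate}
\item Take $Q=1$ and $Q'=\Z/\ell\Z$ in Theorem \ref{equi}. A non-trivial character identifies $I_{Q'}$ with the maximal ideal of $\Zl[\zeta_{\ell}]$, and $\ord(h(E))$ is the normalized valuation of the image of $\theta$ in this ring. Consider the curves $y^{\ell}-y=b(t)$ over $\Fl$, where $b$ runs over the Laurent polynomials with exponents in $[-i,i]$ and with poles at both $0$ and $\infty$. For each $j\ge1$, the proportion of these curves with $\ord(h)=j$ tends to
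$$(1-\ell^{-1})\,\ell^{1-j}$$
as $i\to\infty$.

\item Let $G=\Zl$, with generator $\gamma$ and $G_{n}=\ell^{n}\Zl$. For integers $\mu\ge0$ and $\lambda\ge1$, take $f=\ell^{\mu}(\gamma-1)^{\lambda}$. We obtain a two-point tower with
$$\ord(h_{n})=\mu(\ell^{n}-1)+\lambda n$$
for all $n\ge0$. So $\mu$ is unbounded over a fixed function field, even with the ramified places fixed; compare the question recorded in \cite[\S1]{Wan}.

In the second example of \cite{Vallieres}, one has $\ell=2$ and ${\rm ord}_{2}(\kappa_{n})=9n-11$ for $n\ge4$. Corollary \ref{graphs} turns it into a $\Z_{2}$-tower over $\mathbb{F}_{2}(t)$ with ${\rm ord}_{2}(h_{n})=10n-11$ for $n\ge4$.

\item Let $\ell$ be odd. Let $G\subseteq{\rm GL}_{3}(\Zl)$ be the Heisenberg group of upper unitriangular matrices, with its standard generators $x$ and $y$. We claim that for \emph{every} sequence of integers $0=b_{1}<b_{2}<\ldots$, there is a two-point $G$-tower with
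\begin{equation}\label{heis}
\ord(h_{n})=(n+1)\ell^{2n}+n-1+\ell^{n}\sum_{i=1}^{n}(\ell^{i}-\ell^{i-1})\,b_{i}
\end{equation}
for all $n\ge0$. Put $s_{0}=0$ and $s_{i}=\ell^{b_{i}}$ for $i\ge1$, and take
$$f=\exp(\ell g)-y,\qquad g=\sum_{j\ge0}(s_{j+1}-s_{j})(x^{\ell^{j}}-1).$$

An irreducible representation $\sigma$ of $G/G_{n}$ is determined by its central character, of order $\ell^{i}$ say, and by the scalars $\alpha=\sigma(x^{\ell^{i}})$ and $\beta=\sigma(y^{\ell^{i}})$. These scalars are arbitrary $\ell^{n-i}$-th roots of unity, and $\sigma$ has dimension $\ell^{i}$. In a suitable basis, $\sigma(x)$ is diagonal with the $\ell^{i}$-th roots of $\alpha$ as entries, and $\sigma(y)$ permutes the coordinate lines cyclically. Hence
$$\det\sigma(f)=\exp(\ell^{i+1}w)-\beta,\qquad w=-s_{i}+\sum_{j\ge i}(s_{j+1}-s_{j})(\alpha^{\ell^{j-i}}-1).$$
(The same representations underlie the archimedean counterexamples of Boschheidgen \cite{Bosch} and Kammeyer \cite{Kammeyer}.)

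If $\beta\ne1$, this determinant has the same valuation as $1-\beta$, and these valuations add up to $n-i$ as $\beta$ varies. If $\beta=1$, its valuation is $i+1+b_{i}$ for $i\ge1$, and $1+\ord(\alpha-1)$ for $i=0$. Thus $f$ is admissible. In (\ref{formula}), the terms with $i=0$ contribute $n\ell^{n}+\ell^{n}-1+n$. Each $i\ge1$ contributes $(\ell^{i}-\ell^{i-1})\ell^{n}(n+1+b_{i})$. Their sum is (\ref{heis}).

For $b_{i}=2^{i}-2$, the sequence $\ord(h_{n})$ grows like a constant times $(2\ell^{2})^{n}$. So Conjecture \ref{conj} fails even among towers with $\ord(h_{n})=o([K_{n}:K])$. For every choice of the $b_{i}$, we have $f\equiv1-y\pmod{\ell}$, so that $A(K_{n})$ has $\ell$-rank exactly $\ell^{2n}-1$. The irregular growth is therefore invisible in the $\ell$-ranks.
\end{enumerate}

\end{document}
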